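\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\soc}{soc}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\id}{\mathrm{id}}

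\begin{document}

\title[Symmetric tensor categories with the Chevalley property]{Symmetric tensor categories with the Chevalley property split over their semisimple parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Symmetric tensor categories, Chevalley property, Levi decomposition, Frobenius functor, unipotent group schemes}

\begin{abstract}
We prove that a symmetric tensor category $\C$ with the Chevalley property over any field of characteristic $p>2$ retracts, by a symmetric tensor functor, onto its semisimple part $\C_0$. Hence $\C$ is the representation category of a unipotent group scheme in $\C_0$. No finiteness, integrality or growth condition is imposed. This strengthens the theorem of Etingof and Gelaki on finite integral categories.

Over an algebraically closed field we show, more generally, that a symmetric tensor functor to a semisimple category extends from any tensor subcategory containing the simple objects. We also determine the categories $\C_0$ for which the retraction is always unique, and prove the analogous results in characteristic $2$, where the target has to be enlarged.
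\end{abstract}

\maketitle

\section{Introduction}

The standard way to describe a symmetric tensor category $\C$ over a field $k$ of characteristic $p>0$ is to find a symmetric tensor functor from $\C$ to a simpler category, and so to present $\C$ as the representations of a group scheme in that category. We do this for the categories with the \emph{Chevalley property}, that is, those whose semisimple objects are closed under tensor products. These objects then form a tensor subcategory $\C_0$, the \emph{semisimple part} of $\C$.

Let us review what is known for algebraically closed $k$. Etingof and Gelaki \cite[Theorem 1.1]{EG1} proved that if $p>2$ and $\C$ is finite, integral and has the Chevalley property, then $\C$ fibers over $\sVec$. The appendix to \cite{EG1} by Coulembier and Etingof only requires $\C_0$ to be an integral fusion category. Finite categories in characteristic $2$ were treated in \cite{EG2}. There the target is $\Ver_4^+$, the category of modules over $k[d]/(d^2)$ with $d$ primitive and $R$-matrix $1\ot1+d\ot d$. For $p>2$, Etingof and Ostrik \cite{EO} removed integrality, with target $\Ver_p$, by deducing Frobenius exactness from the Chevalley property. Coulembier, Etingof and Ostrik \cite{CEO1} then showed that all Frobenius exact categories of moderate growth fiber over $\Ver_p$. Recently it was proved in \cite{CF2} and \cite{OA} that every finite symmetric tensor category fibers over some $\Ver_{p^n}$. This is the finite case of \cite[Conjecture 1.4]{BEO}.

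All these targets have moderate growth, so neither these theorems nor the conjecture can apply to categories of superexponential growth. Such categories can even be semisimple, as the Delannoy category \cite{HSS} shows. Our main result is that, whatever the growth and whatever the field, $\C_0$ itself can serve as the target.

\begin{theorem}\label{main}
Let $\C$ be a symmetric tensor category with the Chevalley property over a field $k$ of characteristic $p>2$. Then there is a symmetric tensor functor $\C\to\C_0$ whose restriction to $\C_0$ is isomorphic to the identity. Consequently, $\C$ is equivalent to the category $\Rep_{\C_0}(U)$ of representations in $\C_0$ of a unipotent affine group scheme $U$ in $\C_0$.
\end{theorem}

We call such a functor a \emph{retraction}. A group scheme is \emph{unipotent} if it acts trivially on its irreducible representations.

\begin{remark}
\begin{enumerate}
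\item By Theorem \ref{main}, $\C$ and $\C_0$ fiber over exactly the same categories. An integral symmetric fusion category over an algebraically closed field fibers over $\sVec$ by \cite[Theorem 8.1]{EOV}, so we recover \cite[Theorem 1.1]{EG1}.
\item Even for finite $\C$, the theorem says more than the existence of a fiber functor: it splits the corresponding group scheme as a semidirect product. It is thus a Levi decomposition. For splittings of this kind for ordinary groups and supergroups, see \cite[IV, \S2]{DG} and \cite[Section 9]{MZ}.
\end{enumerate}
\end{remark}

When $\one$ is the only simple object, we obtain the following.

\begin{corollary}
A unipotent symmetric tensor category over any field $k$ of characteristic $p>2$ is the representation category of a unipotent affine group scheme over $k$.
\end{corollary}

The next theorem makes no use of the Chevalley property. Its analogue for quasi-tensor functors is proved in the appendix to \cite{EG1}.

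\begin{theorem}\label{extend}
Let $k$ be algebraically closed of characteristic $p>2$. Let $\C$ be a symmetric tensor category over $k$, and let $\D\subset\C$ be a tensor subcategory containing all simple objects. Then every symmetric tensor functor from $\D$ to a semisimple symmetric tensor category $\V$ extends to $\C$.
\end{theorem}

Semisimplicity cannot be omitted: the identity functor of $\Rep(\Z/p)$ does not extend to $\Rep(\Z/p^2)$.

To state the remaining results, let $\Phi X$ be the image of $(X^{\ot p})^{S_p}$ in $S^pX$. This is the functor $\Fr_+$ of \cite{Co}. We call a semisimple category $\V$ \emph{reduced} if $\one$ does not occur in $\Phi X$ for any simple $X\not\cong\one$. For example, $\sVec$ and $\Ver_p$ are reduced, and $\Rep(\mu_p)$ is not. A \emph{thickening} of $\V$ is a symmetric tensor category with the Chevalley property whose semisimple part is identified with $\V$.

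\begin{theorem}\label{unique}
Let $\V$ be a semisimple symmetric tensor category over an algebraically closed field of characteristic $p>0$. Then $\V$ is reduced if and only if every thickening of $\V$ has at most one retraction up to isomorphism.
\end{theorem}

Theorem \ref{main} fails for $p=2$, because of $\Ver_4^+$. It is replaced by the following theorem, which gives the fiber functor of \cite{EG2} when $\V=\mathrm{Vec}$.

\begin{theorem}\label{two}
Let $\V$ be a semisimple symmetric tensor category over a field $k$ of characteristic $2$. Then the following hold:
\begin{enumerate}
\item A thickening $\C$ of $\V$ has a retraction if and only if $\Phi$ is exact on $\C$.
\item If $k$ is algebraically closed, there is a thickening $\widehat\V$ of $\V$, with
$$\Ext^1_{\widehat\V}(X,\one)\cong\Hom(\Phi X,\one),\qquad X\in\V,$$
such that for all $\D\subset\C$ as in Theorem \ref{extend}, every symmetric tensor functor $\D\to\V$ extends to a symmetric tensor functor $\C\to\widehat\V$.
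\item We have $\widehat\V\simeq\V\bt\Ver_4^+$ if and only if $\V$ is reduced.
\end{enumerate}
\end{theorem}

For non-reduced $\V$ we do not describe $\widehat\V$ explicitly.

The proof in \cite{EG1} twists a quasi-Hopf algebra degree by degree. Our categories have no underlying vector spaces, so we argue differently. We split an extension of $X\in\C_0$ by $\one$ using Deligne's algebra $B$ \cite[\S7]{De}, which was studied in characteristic $p$ in \cite{Co}. To leave $\C_0$ unchanged we need a homomorphism $\soc B\to\one$. The obstructions to it are the invariant relations of a Hopf subalgebra of $S(X)$. The main point is that there are none (Proposition \ref{key}). This rests on a property of the Frobenius functor which holds regardless of growth (Proposition \ref{pure}).

Section 2 collects preliminaries. Hopf subalgebras of symmetric algebras are studied in Section 3. Theorems \ref{main} and \ref{extend} are proved in Section 4, Theorem \ref{unique} in Section 5, and Theorem \ref{two} in Section 6.

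\section{Preliminaries}

Unless stated otherwise, $k$ is an arbitrary field of characteristic $p>0$.

\subsection{Symmetric tensor categories}
A symmetric tensor category is an essentially small $k$-linear abelian rigid symmetric monoidal category with objects of finite length and $\End(\one)=k$. Tensor functors are $k$-linear, exact and symmetric monoidal, hence faithful. Tensor subcategories are full and closed under subquotients. Algebras are commutative and belong to the ind-completion. A \emph{point} of an algebra is a homomorphism to $\one$. Formulas involving elements abbreviate identities between morphisms.

The letter $\V$ always denotes a semisimple symmetric tensor category. A \emph{morphism} of thickenings of $\V$ is a tensor functor isomorphic to the identity on $\V$. In a thickening $\C$, the socle of an algebra is a subalgebra, and
\begin{equation}\label{socle}
\soc(Y\ot X)=\soc(Y)\ot X,\qquad Y\in\Ind\C,\ X\in\Ind\V.
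\end{equation}
Indeed, for $X,Z\in\V$ we have $\Hom(Z,Y\ot X)=\Hom(Z\ot X^*,Y)$, and $Z\ot X^*$ is semisimple.

\subsection{Modules over commutative algebras}
Module categories are used in a related way in \cite{CEO2}.

\begin{lemma}\label{modules}
Let $\V$ be a tensor subcategory of a symmetric tensor category $\C$, and let $A\in\Ind\C$ be an algebra such that
\begin{enumerate}
\item[(a)] the unit induces $\Hom(X,\one)\cong\Hom(X,A)$ for all $X\in\V$;
\item[(b)] for each simple $Y\in\C$, the $A$-module $A\ot Y$ is isomorphic to $A\ot X$ for some $X\in\V$.
\end{enumerate}
Then the category $\C_A$ of $A$-modules of finite length is a thickening of $\V$, and $\Ind\C_A$ is the category of all $A$-modules. Moreover, $A\ot-:\C\to\C_A$ is a tensor functor, and each object of $\C_A$ is a quotient of an object in its image.
\end{lemma}

\begin{proof}
By (a) and rigidity, $A\ot-$ is fully faithful on $\V$. A nonzero module contains a simple object of $\C$, so by (b) it receives a nonzero map from some $A\ot X'$ with $X'\in\V$ simple. If the module is contained in $A\ot X$ with $X\in\V$ simple, this map is onto $A\ot X$ by full faithfulness. So the simple modules are exactly these $A\ot X$. By (b), $A\ot Y$ has finite length for all $Y\in\C$. Thus the modules of finite length are the quotients of the $A\ot Y$, they are closed under $\ot_A$, and every module is their filtered union.

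Free modules are flat and every module is a quotient of a free one. So, by the usual diagram chase, extensions of flat modules are flat. Hence modules of finite length are flat, and then so are all modules. Given $N\in\C_A$, choose a presentation $A\ot Y_1\to A\ot Y_0\to N\to0$ with $Y_i\in\C$, and let $N^*$ be the kernel of $A\ot Y_0^*\to A\ot Y_1^*$. Flatness of $N'$ gives $\underline{\Hom}_A(N,N')=N^*\ot_AN'$ for all $N'$. So $N$ is rigid.
\end{proof}

An algebra $A$ in a thickening $\C$ is \emph{admissible} if $\soc A=\one$. Lemma \ref{modules} then applies. By adjunction,
$$\Ext^i_A(A\ot X,N)=\Ext^i(X,N),$$
so an $A$-algebra is admissible (respectively, an injective object) in $\Ind\C_A$ if and only if it is so in $\Ind\C$. We call a thickening \emph{minimal} if $\one$ is its only admissible algebra.

\begin{lemma}\label{formal}
The following hold:
\begin{enumerate}
\item Each thickening $\C$ has an admissible algebra $A$ such that $\C_A$ is minimal.
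\item Isomorphism classes of retractions of a thickening correspond bijectively to isomorphism classes of admissible algebras which are injective objects.
\item Let $k$ be algebraically closed, and let $\D\subset\C$ be a tensor subcategory containing all simple objects. Then each tensor functor $F:\D\to\V$ extends to a tensor functor from $\C$ to a thickening of $\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the subobjects of the injective hull $I$ of $\one$ equipped with an admissible algebra structure, ordered by inclusion of subalgebras. By Zorn's lemma there is a maximal one, $A$. An admissible algebra $A'$ in $\C_A$ is an admissible algebra in $\C$ containing $A$. The inclusion $A\to I$ extends to $A'$, and the extension is injective since it is so on the socle. Hence $A'=A$.

(2) Let $F$ be a tensor functor to $\V$ from a category containing $\V$, which is the identity on $\V$. Let $F_*$ be its right adjoint on ind-objects, and let $A:=F_*\one$. The projection formula gives
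\begin{equation}\label{projection}
\Hom(Y,A)=\Hom(FY,\one),\qquad A\ot Y\cong F_*FY\cong A\ot FY,
\end{equation}
where the composite isomorphism is $A$-linear and monoidal in $Y$. If $F$ is a retraction, this shows that $A$ is admissible and injective and that $F$ is the functor $\C\to\C_A$. Conversely, if $A$ is admissible and injective then $\C_A$ has an injective unit. So $\C_A=\V$, and $\C\to\C_A$ is a retraction whose right adjoint sends $\one$ to $A$.

(3) Apply \eqref{projection} to the functor $\D\bt\V\to\V$, $Y\bt X\mapsto FY\ot X$. All simple objects of $\C\bt\V$ lie in $\D\bt\V$, so the resulting algebra $A$ satisfies the hypotheses of Lemma \ref{modules} in $\C\bt\V$. By \eqref{projection}, the functor $\C\to(\C\bt\V)_A$ extends $F$.
\end{proof}

\subsection{Symmetric algebras}
We regard $S(X)=\bigoplus_n(X^{\ot n})_{S_n}$ as a graded Hopf algebra with $X$ primitive. The components $S^nX\to S^iX\ot S^{n-i}X$ of its coproduct $\Delta$ are the transfer maps on coinvariants. We write
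$$\partial:S^nX\to S^{n-1}X\ot X,\qquad \tau:S^{pm}X\to S^m(S^pX)$$
for the transfers to $S_{n-1}$ and to $S_p\wr S_m$, and $\mu:S^m(S^pX)\to S^{pm}X$ for the product. A transfer followed by the projection is multiplication by the index. So $\partial$ is injective if $p\nmid n$, and $\mu\tau$ is a nonzero scalar $c$, as $[S_{pm}:S_p\wr S_m]$ is prime to $p$. For $\iota:\one\to X$, the powers $\iota^n:\one\to S^nX$ satisfy
\begin{equation}\label{powers}
\tau\circ\iota^{pm}=c\,(\iota^p)^m.
\end{equation}

Let $P(X)$ be the kernel of $\partial$ on $S^pX$. Proper Young subgroups of $S_p$ have order prime to $p$. Hence $P(X)$ is the primitive part of $S^pX$, and it is also the kernel $\widehat H^{-1}(S_p,X^{\ot p})$ of the norm map. It contains $\Phi X$.

The next lemma and its proof follow Milnor and Moore \cite{MM}.

\begin{lemma}\label{free}
Let $X\in\V$, let $K$ be a graded Hopf subalgebra of $H:=S(X)$, and let $\pi:H\to\overline H:=H/K_+H$ be the projection. Then $H$ is a free $K$-module, and there is a graded $K$-linear map $r:H\to K$ such that $(\pi\ot r)\Delta:H\to\overline H\ot K$ is an isomorphism of $K$-modules and of $\overline H$-comodules.
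\end{lemma}

\begin{proof}
A graded section of $\pi$ gives a $K$-linear map $\nu:\overline H\ot K\to H$, which is onto by induction on the degree. The map $(\pi\ot\id)\Delta\nu$ sends $h\ot a$ to $h\ot a$ plus terms whose first factor has smaller degree. So $\nu$ is an isomorphism. Put $r:=(\varepsilon\ot\id)\nu^{-1}$. Then $(\pi\ot r)\Delta\nu$ is unitriangular in the same sense.
\end{proof}

\subsection{Generators and relations}
For a graded algebra $K=\one\oplus K_+$ in $\V$, consider the beginning of the Harrison complex,
\begin{equation}\label{harrison}
K_+^{\ot3}\to S^2(K_+)\to K_+.
\end{equation}
The first map is $a\ot b\ot c\mapsto ab\ot c-a\ot bc$, and the second is the product. Let $R(K)$ be the middle homology and $Q(K):=K_+/K_+^2$. As usual, $\Hom(R(K)_n,Y)$ classifies graded commutative algebra extensions of $K$ by an ideal $Y$ concentrated in degree $n>0$. Every such extension of $S(X)$ splits, and an extension of $K\ot K'$ splits if it splits over both factors. Since $K$ and $K'$ are retracts of $K\ot K'$, we get
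\begin{equation}\label{additive}
R(S(X))=0,\qquad R(K\ot K')=R(K)\oplus R(K').
\end{equation}
Similarly, $Q(S(X))=X$ and $Q(K\ot K')=Q(K)\oplus Q(K')$.

\begin{lemma}\label{reduce}
Let $X=X_1\oplus\dots\oplus X_s\in\V$, and let $K\subset S(X)$ be a graded Hopf subalgebra. Then the following hold:
\begin{enumerate}
\item There are graded Hopf subalgebras $K^i\subset S(X_i)$ such that, for all $n$, $R(K)_n$ is a subquotient of $\bigoplus_iR(K^i)_n$ and $Q(K)_n$ is a subquotient of $\bigoplus_iQ(K^i)_n$.
\item $R(K)_n=Q(K)_n=0$ unless $n\equiv1\pmod{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $s=2$. Filter $K$ by the degree in $X_2$. Then $K':=\gr K$ is a bigraded Hopf subalgebra of $S(X_1)\ot S(X_2)$. The component of $\Delta$ from bidegree $(i,j)$ to bidegrees $(i,0),(0,j)$ is the identity of $S^iX_1\ot S^jX_2$. So $K'_{ij}\subset K'_{i0}\ot K'_{0j}$, and equality holds because $K'$ is a subalgebra. Thus $K'=K^1\ot K^2$. The complex \eqref{harrison} for $K'$ is the associated graded of the one for $K$, so the claim follows from \eqref{additive}.

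(2) Let $1\le u<p$. The algebra homomorphism $K\to K^{\ot u}\to K$ given by the iterated coproduct and product is the restriction of $S(u\cdot\id_X)$. So it acts on $R(K)_n$ by $u^n$. Under \eqref{additive} the two maps become the diagonal and the sum, so it also acts by $u$. Hence $u^n=u$ for all $u\in\Fp^\times$ if $R(K)_n\ne0$. The same argument applies to $Q$.
\end{proof}

\subsection{The Frobenius functor}\label{frob}
Let $G:=\Fp\rtimes\Fp^\times\subset S_p$ be the normalizer of the cyclic group $C_p$. Let $V$ be its representation by the matrices $\left(\begin{smallmatrix}t&b\\0&1\end{smallmatrix}\right)$, and let $\theta:=\det V$. The algebra $kG$ is serial, with indecomposable modules
$$M(j,a):=S^{j-1}V\ot\theta^a,\qquad 1\le j\le p,\quad a\in\Z/(p-1).$$
The module $M(j,a)$ has top $\theta^a$ and restricts to the Jordan block $J_j$ of $C_p$. It is projective for $j=p$. For $j<p$ its first syzygy is $M(p-j,a+j)$, so in that case
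\begin{equation}\label{tate}
\widehat H^{-1}(G,M(j,a))\ne0\iff a=0,\qquad H_1(G,M(j,a))\ne0\iff a+j=0.
\end{equation}
The list of indecomposables is the same over any division algebra over $k$. Hence for $X\in\V$ there is a $G$-equivariant decomposition
$$X^{\ot p}\cong\bigoplus_MW_M(X)\ot M,\qquad W_M(X)\in\V.$$
The groups $S_p$ and $G$ have the same Tate cohomology, since $C_p$ is a trivial intersection Sylow subgroup. So $P(X)$ and $H_1(S_p,X^{\ot p})$ can be read off from this decomposition and \eqref{tate}. As $[S_p:G]$ is prime to $p$, $\Phi X$ is the image of $(X^{\ot p})^G$ in $P(X)$. It is thus the isomorphic image of the trivial summand $W_k(X)$.

Let $\cS$ be the semisimplification of $\Rep(G)$. Its simple objects are the $M(j,a)$ with $j<p$. The enhanced Frobenius functor (\cite{O}, \cite[Subsections 3.1, 3.2]{CEO1}) is an additive symmetric monoidal functor
$$\Fr:\V\to\V\bt\cS,\qquad \Fr(X)=\bigoplus_{\dim M<p}W_M(X)\bt M.$$
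It is exact because $\V$ is semisimple. We call $X$ \emph{even} if $\Fr(X)=\Phi X\bt\one$. Even objects are closed under sums, summands and tensor products, and they satisfy $P(X)=\Phi X$. For $p=2$ all objects of $\V$ are even.

Let $p>2$. The rule $V\ot M(j,a)=M(j+1,a)\oplus M(j-1,a+1)$ for $j<p$, where $M(0,a):=0$, shows that
$$\deg M(j,a):=2a+j-1\in\Z/(2p-2)$$
is a grading of $\cS$, hence of $\V\bt\cS$. The simple objects of degree zero in $\cS$ are the self-dual objects $L=M(2m+1,-m)$, $0\le m\le(p-3)/2$. They form the category $\Ver_p^+$. By \cite[Example 3.3(ii)]{CEO1}, the Frobenius functor of $\cS$ satisfies
\begin{equation}\label{frL}
\Fr(L)=\one\bt L.
\end{equation}
Also, \eqref{tate} gives
\begin{equation}\label{vanish}
H_1(G,L)=0,\qquad\text{and}\qquad\widehat H^{-1}(G,L)=0\ \text{ if }L\ne\one.
\end{equation}

\section{Hopf subalgebras of symmetric algebras}

\subsection{Even objects}
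The following proof uses the normalizer of $C_p\times C_p$ in $S_{p^2}$, as in the classical derivation of the Adem relations. Such subgroups also underlie the higher Frobenius functors of \cite{CF1}.

\begin{proposition}\label{pure}
For every $X\in\V$, the object $\Phi X$ is even.
\end{proposition}

\begin{proof}
Suppose that a simple object $Z$ occurs in $W_{M_0}(\Phi X)$, where $j:=\dim M_0<p$. We must show that $M_0$ is trivial.

Let $S_{p^2}$ act on $\Fp^2$, and consider the $kS_{p^2}$-module $N:=\Hom(Z,X^{\ot p^2})$. The subgroup $G\wr G$ consists of the permutations $(x,y)\mapsto(g_y(x),h(y))$ with $g_y,h\in G$. It contains the translation group $\Pi=\Fp^2$ and the upper triangular subgroup of $GL_2(\Fp)$. Let $\ell_0,\ell_1\subset\Pi$ be the $x$-axis and the $y$-axis.

Expanding $(\bigoplus_MW_M(X)\ot M)^{\ot p}$, we obtain a decomposition of $G\wr G$-modules
\begin{equation}\label{wreath}
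N=N'\oplus\bigoplus_{M,M'}\Hom\big(Z,W_{M'}(W_M(X))\big)\ot T(M,M').
\end{equation}
Here $T(M,M'):=M^{\ot p}\ot M'$, with $G\wr G$ acting on $M'$ through $h$, and $N'$ comes from the mixed terms. These terms are permuted freely by $\ell_1$, so $N'$ is free over $\ell_1$. The module $M^{\ot p}$ is a permutation module over $\ell_1$, and all lines $\ell\ne\ell_0$ are conjugate in $G\wr G$. Hence
\begin{equation}\label{lines}
T(M,M')|_\ell\cong(J_{\dim M'})^{\oplus\dim M}\oplus(\text{free}),\qquad\ell\ne\ell_0.
\end{equation}

By assumption $T(k,M_0)$ occurs in \eqref{wreath}. Over $\Pi$ it is $J_j$ inflated from $\Pi/\ell_0$. Since $GL_2(\Fp)\subset S_{p^2}$ normalizes $\Pi$, the module $N_1$ obtained by inflating $J_j$ from $\Pi/\ell_1$ is also a summand of $N|_\Pi$. It is indecomposable and not free over $\ell_1$, so by the Krull--Schmidt theorem it is a summand of some $T(M,M')$. Taking $\ell=\ell_1$ in \eqref{lines} gives $\dim M'=1$. On a third line $N_1$ restricts to $J_j$, so \eqref{lines} now gives $j=1$. Thus $M_0=\theta^b$ for some $b$.

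Let $t(N)$ be the image of $N^\Pi\to N_\Pi$, a representation of $GL_2(\Fp)$. The functor $t$ kills modules without a trivial $\Pi$-summand, such as $N'$. Suppose that $T(M,M')$ has a trivial $\Pi$-summand. Then $\dim M'=1$ by \eqref{lines}, so $M^{\ot p}$ has one too. The image of the $\ell_1$-invariants of $M^{\ot p}$ in its $\ell_1$-coinvariants then has a trivial $\ell_0$-summand. But this image is the Frobenius twist of $M$, a single Jordan block for $\ell_0$. So $\dim M=1$.

By \eqref{wreath}, the restriction of $t(N)$ to the upper triangular subgroup is therefore a direct sum of characters $T(\theta^{a'},\theta^{b'})$, among them $T(k,\theta^b)$. Unipotent upper triangular matrices act trivially on these. So their normal closure $SL_2(\Fp)$ acts trivially on $t(N)$. But $\mathrm{diag}(u^{-1},u)$ acts on $T(k,\theta^b)$ by $u^b$. Hence $\theta^b$ is trivial.
\end{proof}

\begin{corollary}\label{types}
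Let $p>2$ and $X\in\V$. Then the following hold:
\begin{enumerate}
\item If $L\in\cS$ is simple of degree zero and $Y$ is a summand of $W_L(X)\bt L$, then $H_1(S_p,Y^{\ot p})=0$. Moreover, $Y$ is even if $L=\one$, and $P(Y)=0$ otherwise.
\item The object $\one$ does not occur in $H_1(S_p,X^{\ot p})$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Since $L\ot L$ contains $\one$, formula \eqref{frL} shows that $W_L(X)\bt\one$ is a summand of $\Phi(X\bt L)$. By Proposition \ref{pure} for $\V\bt\cS$, the object $W_L(X)$ is even. By \eqref{frL} again, $L$ is the only non-projective indecomposable $G$-module occurring in $Y^{\ot p}$. Now use \eqref{vanish}.

(2) The functor $X\mapsto H_1(S_p,X^{\ot p})$ commutes with $\Fr$. It also commutes with direct sums, as the mixed terms are induced from subgroups of order prime to $p$. So it suffices to consider a simple summand $Y$ of $\Fr(X)$. If $\deg Y=0$, apply (1). Otherwise $Y^{\ot p}$ has degree $p\deg Y\ne0$, so does not contain $\one$.
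\end{proof}

\subsection{The kernel of $\partial$}
Part (2) below generalizes the fact that a polynomial with zero differential is a polynomial in the $p$-th powers of the variables.

\begin{lemma}\label{cartier}
Let $X\in\V$. Then the following hold:
\begin{enumerate}
\item The Hopf algebra homomorphism $S(\Phi X)\to S(X)$ is injective.
\item If $X$ is even, its image contains $\ker\partial$.
\item If $P(X)=0$, the primitive part of $S^nX$ is zero for $n>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift $\Phi X$ by a map $s:\Phi X\to(X^{\ot p})^{S_p}$. The composite of $\tau$ with $(\Phi X)^{\ot m}\to S^{pm}X$ is a sum of translates of $s^{\ot m}$, indexed by the partitions of $pm$ points into blocks of size $p$. Since $s^{\ot m}$ is invariant under $C_p^m$, only the partitions fixed by this group contribute. A $p$-cycle preserving such a partition is supported on a block, so only the standard partition is fixed. Hence the restriction of $\tau\mu$ to $S^m(\Phi X)$ is the natural map to $S^m(S^pX)$. It is injective because $\Phi X$ is a summand of $S^pX$.

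(2) Let $Z$ be the kernel of $\partial$ on $S^nX$. We use induction on $n$, for all even $X$ at once. We may assume that $n=pm>0$. Write $Y:=S^pX=\Phi X\oplus C$. The object $C$ is even, being a summand of $X^{\ot p}$. The composite
$$S^nX\xrightarrow{\tau}S^mY\xrightarrow{\partial}S^{m-1}Y\ot Y\xrightarrow{\id\ot\partial}S^{m-1}Y\ot S^{p-1}X\ot X$$
is the transfer to a subgroup of $S_{n-1}$, so it kills $Z$. The last map has kernel $S^{m-1}Y\ot\Phi X$, since $P(X)=\Phi X$. Therefore
$$\tau Z\subset S(\Phi X)\ot\ker(\partial|_{S(C)}).$$
By the induction hypothesis for $C$ in degrees $\le m$, the object $Z=\mu\tau Z$ lies in the subalgebra generated by $\Phi X$ and $\mu(\Phi Y)\subset S^{p^2}X$.

It remains to see that $\mu(\Phi Y)\subset(\Phi X)^p$. Arrange the factors of $X^{\ot p^2}$ in a square. As $X^{\ot p}\to Y$ splits, $\mu(\Phi Y)$ is contained in the image of the invariants of $G$ permuting the rows. Each column, as a $G$-object, is $W_k(X)\oplus(\text{projective})$. So $X^{\ot p^2}=W_k(X)^{\ot p}\oplus(\text{projective})$. The invariants of the projective part are norms, and these vanish in $S^{p^2}X$. The image of $W_k(X)^{\ot p}$ is $(\Phi X)^p$.

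(3) Again we may assume that $n=pm$. The primitive part is killed by the transfer to any intransitive subgroup, in particular to $S_{p-1}\wr S_m$. This transfer is $S^m(\partial)\circ\tau$, where $\partial:S^pX\to S^{p-1}X\ot X$. If $P(X)=0$, this $\partial$ is split injective, so the transfer is injective.
\end{proof}

\subsection{Invariant relations}

\begin{proposition}\label{key}
Let $X\in\V$, and let $K\subset S(X)$ be a graded Hopf subalgebra. Then the following hold:
\begin{enumerate}
\item The object $\one$ does not occur in $R(K)$.
\item If $\one$ does not occur in $\Phi^jX$ for any $j\ge0$, it does not occur in $Q(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $X$ be even. We prove by induction on $n$ that $R(K)_n=0$ and that each simple summand of $Q(K)_n$ occurs in some $\Phi^jX$. By Lemma \ref{reduce}(1) we may assume that $X$ is simple. If $K_1\ne0$ then $K=S(X)$, and we are done. If $K_1=0$ then $\partial K\subset K\ot K_1=0$. By Lemma \ref{cartier}(1),(2), $K$ is then a graded Hopf subalgebra of $S(\Phi X)$, with all degrees divided by $p$. By Proposition \ref{pure}, $\Phi X$ is even, so the induction hypothesis applies. This settles the even case, and in particular the case $p=2$.

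Now let $p>2$ and let $X$ be arbitrary. The functor $\Fr$ commutes with $R$ and $Q$, and $\Fr(K)$ is a graded Hopf subalgebra of $S(\Fr X)$. By Lemma \ref{reduce}(1), it suffices to consider a graded Hopf subalgebra $K'\subset S(Y)$, where $Y$ is a simple summand of some $W_M(X)\bt M$. There are three cases.

If $M=\one$, then $Y$ is a summand of the even object $\Phi X$, and the first paragraph applies.

If $M\ne\one$ has degree zero, then $P(Y)=0$ by Corollary \ref{types}(1). The lowest nonzero component of $K'_+$ is primitive, so Lemma \ref{cartier}(3) gives $K'=\one$ or $K'=S(Y)$. Thus $R(K')=0$ and $Q(K')\subset Y\not\cong\one$.

Finally, let $\deg M\ne0$. By Lemma \ref{reduce}(2), $R(K')_n$ and $Q(K')_n$ vanish unless $n\equiv1\pmod{p-1}$. Such an $n$ is prime to $2p-2$. So these objects have degree $n\deg M\ne0$ and do not contain $\one$.
\end{proof}

\section{The proof of Theorem \ref{main}}

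In the first two subsections, $\C$ is a thickening of $\V$.

\subsection{Powers of invariants}
The next lemma says that $\C$ is Frobenius exact; compare \cite[Section 9]{EO}. We give a proof in the generality that we need.

\begin{lemma}\label{nonzero}
Let $p>2$, and let $\iota:\one\to Y$ be a nonzero morphism in $\C$. Then $\iota^n\ne0$ for all $n$.
\end{lemma}

\begin{proof}
Consider the exact sequence
$$H_1(S_p,Y^{\ot p}/\one)\to\one\xrightarrow{\iota^p}S^pY.$$
A composition series of $Y$ starting with $\iota(\one)$ induces an $S_p$-stable filtration of $Y^{\ot p}/\one$. Its associated graded is a summand of $X^{\ot p}$, where $X:=\gr Y\in\V$. By Corollary \ref{types}(2), $\one$ is not a composition factor of the first term. So $\iota^p\ne0$. By \eqref{powers} and induction on $j$, we get $\iota^{p^j}\ne0$ for all $j$ and all pairs $(Y,\iota)$. The lemma follows.
\end{proof}

\subsection{Trivializing an extension}\label{triv}
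Here $p$ is arbitrary. Let
\begin{equation}\label{ext}
0\to\one\xrightarrow{\iota}E\to X\to0,\qquad X\in\V,
\end{equation}
be an extension in $\C$, and assume that $\iota^n\ne0$ for all $n$. Then
$$B:=S(E)/(\iota-1)=\varinjlim S^nE$$
is a nonzero algebra. Filter it by the images $F_nB$ of $S^nE$, and put $H:=S(X)$. The formula $e\mapsto e\ot1+1\ot\bar e$, where $\bar e$ is the image of $e\in E$ in $X$, defines a filtered homomorphism $\rho:B\to B\ot H$. The component $\gr_nB\to\gr_0B\ot S^nX$ of $\gr\rho$ is a left inverse to the natural surjection $S^nX\to\gr_nB$. Hence $\gr B=H$ and $\gr\rho=\Delta$.

Let $B_0:=\soc B$, with the induced filtration, and let $K:=\gr B_0\subset H$. By \eqref{socle} we have $\rho(B_0)\subset B_0\ot H$, so $\Delta(K)\subset K\ot H$. Since $H$ is cocommutative, $\Delta(K)\subset K\ot K$. Thus $K$ is a graded Hopf subalgebra of $H$.

\begin{proposition}\label{step}
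The following hold:
\begin{enumerate}
\item The algebra $B_0$ has a point. The point is unique if $\one$ does not occur in $\Phi^jX$ for any $j\ge0$.
\item If $\mathfrak m$ is the kernel of a point of $B_0$, then $A:=B/\mathfrak mB$ is admissible.
\item If $\C$ is minimal, then \eqref{ext} splits.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\chi:F_{n-1}B_0\to\one$ is unital and is multiplicative on $F_iB_0\ot F_jB_0$ for $i+j<n$. By semisimplicity we can extend it to $F_nB_0$. Then
$$f(a,b):=\chi(ab)-\chi(a)\chi(b)$$
descends to a morphism $f:S^2(K_+)_n\to\one$. For $a,b,c$ of positive degrees with sum $n$, both $f(ab,c)$ and $f(a,bc)$ equal $\chi(abc)-\chi(a)\chi(b)\chi(c)$. So $f$ kills the image of the first map in \eqref{harrison}. By Proposition \ref{key}(1), $f$ kills the kernel of the second map. Thus $f(a,b)=h(ab)$ for some $h:K_n\to\one$. The morphism $\chi-h$ agrees with $\chi$ on $F_{n-1}B_0$ and is multiplicative for $i+j\le n$. By induction we obtain a point.

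Any lift of $Q(K)$ generates $B_0$. Under the extra hypothesis every point vanishes on this lift, by Proposition \ref{key}(2). This gives uniqueness.

(2) We have $\gr\mathfrak m=K_+$. The bar complex $B\ot\mathfrak m\ot\mathfrak m\to B\ot\mathfrak m\to B$ is filtered, with associated graded $H\ot K_+\ot K_+\to H\ot K_+\to H$. The latter is exact in the middle, since $H$ is free over $K$. So $B\ot\mathfrak m\to B$ is strictly compatible with the filtrations. In other words, $\gr(\mathfrak mB)=K_+H$ and $\gr A=\overline H$.

Let $r$ be as in Lemma \ref{free}, and let $q:B\to A$ be the projection. The filtered morphism $(q\ot r)\rho:B\to A\ot K$ has associated graded $(\pi\ot r)\Delta$, which is an isomorphism. Hence $F_nB\cong\bigoplus_{i\le n}F_{n-i}A\ot K_i$. Taking socles and using \eqref{socle}, we get
$$\bigoplus_{i\le n}K_i\cong F_nB_0\cong\bigoplus_{i\le n}\soc(F_{n-i}A)\ot K_i.$$
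Each $\soc(F_{n-i}A)$ contains $\one$, and $K_0=\one$. Comparing lengths, we find that $\soc(F_nA)=\one$ for all $n$.

(3) In this case $A=\one$, and $E\to B\to A$ is a splitting.
\end{proof}

\subsection{The proofs of Theorems \ref{main} and \ref{extend}}
Let $p>2$, and let $\C$ be a thickening of $\V$. By Lemma \ref{formal}(1), $\C$ has a morphism to a minimal thickening $\C'$. By Lemma \ref{nonzero} and Proposition \ref{step}(3), all extensions \eqref{ext} in $\C'$ split. Thus
$$\Ext^1_{\C'}(X,Y)=\Ext^1_{\C'}(X\ot Y^*,\one)=0,\qquad X,Y\in\V.$$
So $\C'=\V$, and we have a retraction $F:\C\to\V$.

The rest of Theorem \ref{main} is Tannakian reconstruction relative to $\V$ (cf.\ \cite[\S8]{De}). The functor $F$ is exact and faithful, hence comonadic on ind-objects. By \eqref{projection} its comonad is $F(A)\ot-$, where $A=F_*\one$. So $F(A)$ is a commutative Hopf algebra in $\Ind\V$, and $\C$ is its category of comodules. The coaction is trivial on the objects of $\V\subset\C$, so $U:=\operatorname{Spec}F(A)$ is unipotent.

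Theorem \ref{extend} follows by composing the functor from Lemma \ref{formal}(3) with a retraction. \qed

\section{Uniqueness of the retraction}

We now prove Theorem \ref{unique}, using Lemma \ref{formal}(2).

Let $\V$ be reduced, and let $A_1,A_2$ be injective admissible algebras in a thickening $\C$. Both are injective hulls of $\one$, so any algebra homomorphism $A_1\to A_2$ is an isomorphism. By Zorn's lemma, choose a subalgebra $A\subset A_1$ with a homomorphism $A\to A_2$ which cannot be extended further. Replacing $\C$ by $\C_A$, we may assume that $A=\one$.

Suppose that $A_1\ne\one$. Then $A_1$ contains an extension $E$ as in \eqref{ext}, with $X$ simple. We will reach a contradiction by mapping the subalgebra $A'$ generated by $E$ to $A_2$.

If $X=\one$, let $F$ be the retraction with $F_*\one=A_2$. Then $F(A')$ is a nonzero quotient of $k[x]$. It has a point since $k$ is algebraically closed, and adjunction gives a homomorphism $A'\to A_2$.

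If $X\not\cong\one$, then $\one$ does not occur in any $\Phi^jX$, as $\V$ is reduced. The algebra $B$ of Subsection \ref{triv} maps onto $A'$, so it is nonzero and Proposition \ref{step} applies. It also maps to $A_2$, since the unit of $A_2$ extends to $E$. Both maps restrict to points of $B_0$, and these coincide by Proposition \ref{step}(1). So both maps factor through the same admissible algebra $B/\mathfrak mB$. The surjection $B/\mathfrak mB\to A'$ is injective on the socle, hence an isomorphism. Again $A'$ maps to $A_2$.

Conversely, let $X\not\cong\one$ be simple with $\Hom(\Phi X,\one)\ne0$. Apply Lemma \ref{free} to $K=S(\Phi X)\subset H=S(X)$ (see Lemma \ref{cartier}(1)). The $\overline H$-comodules in $\V$ form a thickening. Each $\lambda:\Phi X\to\one$ defines a point of $K$, hence a comodule algebra $A_\lambda:=H\ot_K\one$. By Lemma \ref{free}, $A_\lambda\cong\overline H$ as a comodule, so $A_\lambda$ is injective and admissible. A point of its underlying algebra in $\Ind\V$ must kill $X$, so such a point exists if and only if $\lambda=0$. Thus $A_\lambda\not\cong A_0$ for $\lambda\ne0$. \qed

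\section{Characteristic $2$}

\subsection{The connecting map}
Let $p=2$, and let $\C$ be a thickening of $\V$. Now $\Phi Y$ is the cohomology of $1+\sigma$ on $Y\ot Y$, where $\sigma$ is the symmetry. The functor $\Phi$ is additive and monoidal on all of $\C$ \cite[Section 3]{CEO1}. An exact sequence $0\to Y'\to Y\to Y''\to0$ gives a natural periodic exact sequence
\begin{equation}\label{les}
\cdots\to\Phi Y'\to\Phi Y\to\Phi Y''\xrightarrow{\delta}\Phi Y'\to\cdots,
\end{equation}
because the middle layer of $Y\ot Y$ is free over $C_2$ (see \cite[Subsection 3.2]{EO}). In particular, we obtain Frobenius-linear maps
$$\delta:\Ext^1_\C(X,\one)\to\Hom(\Phi X,\one),\qquad X\in\V,$$
compatible with morphisms of thickenings.

Let $\gr Y\in\V$ be the sum of the composition factors of $Y$. Define
$$d(Y):=[\Phi\gr Y]-[\Phi Y]$$
in the Grothendieck ring. Morphisms of thickenings preserve $d$. By \eqref{les},
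$$d(Y)=d(Y')+d(Y'')+2[\operatorname{Im}\delta].$$
So $d(Y)$ has nonnegative coefficients, the objects with $d=0$ are closed under subquotients, and $\Phi$ is exact on them. They are also closed under tensor products, since both $\Phi$ and $\gr$ are multiplicative.

\begin{lemma}\label{delta}
The following hold:
\begin{enumerate}
\item If $\C$ is minimal, then $\delta$ is injective on $\Ext^1_\C(X,\one)$ for all $X\in\V$.
\item Every $\lambda:\Phi X\to\one$ lies in the image of $\delta$ for some thickening.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\delta$ vanishes on \eqref{ext}, then $d$ vanishes on $E$, $S^2E$, $S^2(S^2E)$, and so on. If $\iota'$ is a nonzero map from $\one$ to one of these objects, then $\Phi(\iota')\ne0$, that is, $(\iota')^2\ne0$. By \eqref{powers}, $\iota^n\ne0$ for all $n$. Now apply Proposition \ref{step}(3).

(2) Extend $\lambda$ to a symmetric form $b:S^2X\to\one$. Let $\beta$ be the graded bicharacter of $S(X)$ given by
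$$\beta(x_1\cdots x_n,y_1\cdots y_n):=\sum_{w\in S_n}\prod_ib(x_i,y_{w(i)}).$$
The convolution of $\beta$ with its transpose is the bicharacter attached to $2b=0$. So $\beta$ is a cotriangular structure, and the $S(X)$-comodules in $\V$, with the symmetry twisted by $\beta$, form a thickening. For $E=\one\oplus X\subset S(X)$, the twisted symmetry of $E\ot E$ differs from the usual one by $b:X\ot X\to\one\ot\one$. Hence $\delta(E)=\lambda$.
\end{proof}

\subsection{The proof of Theorem \ref{two}}
(1) The functor $\Phi$ is exact on $\C$ if and only if $d=0$ on $\C$. This holds if there is a retraction. Conversely, suppose that it holds, and let $\C_A$ be minimal. Each object of $\C_A$ is a quotient of an object coming from $\C$, so $d=0$ on $\C_A$. Then $\delta=0$ on $\C_A$, and Lemma \ref{delta}(1) gives $\C_A=\V$.

(2) By Lemma \ref{delta}(1), all $\Ext^1$ spaces in a minimal thickening are finite dimensional. So the cardinality of its set of isomorphism classes of objects is bounded in terms of $k$ and $\V$. Hence there is a set $\{\C_i\}$ of representatives of all minimal thickenings.

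Let $\bt_i\C_i$ be the union of their finite Deligne products. Its subcategory $\bt_i\V$ contains all simple objects and maps to $\V$ by the tensor product. By Lemma \ref{formal}(3),(1), this functor extends to a tensor functor from $\bt_i\C_i$ to a minimal thickening $\widehat\V$. Thus each $\C_i$, and therefore each thickening, has a morphism to $\widehat\V$. The extension property now follows from Lemma \ref{formal}(3). By Lemma \ref{delta}, the maps $\delta$ are bijective for $\widehat\V$.

(3) In $\V\bt\Ver_4^+$ we have $\Ext^1(X,\one)=0$ for simple $X\not\cong\one$. Together with (2), this proves one implication.

Conversely, let $\V$ be reduced, and choose a morphism $\V\bt\Ver_4^+\to\widehat\V$. Let $I\in\widehat\V$ be the image of the regular module of $\Ver_4^+$. It is an extension of $\one$ by $\one$, with $\delta(I)\ne0$ by the computation in Lemma \ref{delta}(2). So $\Phi I=0$. By (2), the class of $I$ spans $\Ext^1(\one,\one)$, and $\Ext^1(X,I)=0$ for simple $X\not\cong\one$.

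Consider an extension $0\to I\to Z\to\one\to0$. Since $\Phi I=0$, the map $\Phi Z\to\Phi\one$ is onto, and hence so is $\Phi(Z/\soc I)\to\Phi\one$. By Lemma \ref{delta}(1), the extension $Z/\soc I$ splits. So the class of $Z$ comes from $\Ext^1(\one,\soc I)$. This space is spanned by the class of $I$, which maps to zero in $\Ext^1(\one,I)$. Thus $I$ is injective.

By \eqref{socle}, the injective hull of a simple object $X$ in $\widehat\V$ is $X\ot I$. For simple $X,X'$, the space $\Hom(X\ot I,X'\ot I)$ therefore has dimension $2$ if $X\cong X'$ and $0$ otherwise, just as in $\V\bt\Ver_4^+$. So our exact faithful functor is an equivalence on injective objects, and hence an equivalence. \qed

\end{document}
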